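\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}{Open Problem}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\J{{\mathcal J}}
\def\W{{\mathcal W}}
\def\cI{{\mathcal I}}
\def\cH{{\mathcal H}}
\def\cG{{\mathcal G}}
\def\cQ{{\mathcal Q}}
\def\Ib{\overline{I}}
\def\Id{\mathrm{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[A sharp projected logarithmic Sobolev inequality]{A sharp projected logarithmic Sobolev inequality and the convergence rate of projected Langevin dynamics}
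\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 60H30, 39B62}
\keywords{entropic optimal transport, log-Sobolev inequalities, McKean-Vlasov diffusions, Gaussian isoperimetry}

\begin{document}

\begin{abstract}
The projected Langevin dynamics of Conforti, Lacker and Pal evolve in the set of couplings of two probability measures on $\R^d$ and converge to the entropic optimal coupling. Apart from the Gaussian case, an exponential rate on $\R^d$ was known only when the regularization parameter $\epsilon$ exceeds a threshold. We remove the threshold and find the optimal rate. For the quadratic cost and marginals which are $\alpha_U$- and $\alpha_V$-strongly log-concave, relative entropy decays at least like $e^{-2\epsilon(\alpha_U+\alpha_V)t}$, for every $\epsilon>0$. Exponential decay, at a dimension-free rate linear in $\epsilon$, persists when just one marginal is asymptotically log-concave. It also holds for every $\epsilon>0$ and every cost with bounded Hessian, if the convexity profile of one marginal diverges. These results come from a sharp projected log-Sobolev inequality in which the second marginal is arbitrary. Its small-noise limit is a quantitative optimality criterion for transport maps, which contains the Gaussian multi-bubble inequality of Milman and Neeman.
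\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bakry-\'Emery criterion \cite{BE} turns the strong convexity of a potential into a sharp, dimension-free rate of convergence for the Langevin diffusion. The purpose of this paper is to prove a statement of the same kind for a diffusion whose law is confined to a set of couplings, and whose equilibrium solves an entropic optimal transport problem.

Let $\mu,\nu$ be probability measures on $\R^d$, let $\Pi(\mu,\nu)$ be the set of their couplings, and let $c:\R^{2d}\to\R_+$ be a cost. For $\epsilon>0$, write $\pi$ for the minimizer over $\Pi(\mu,\nu)$ of
\[
\J(P):=\int c\,dP+\epsilon H(P\,|\,\mu\otimes\nu),
\]
where $H$ is relative entropy. It has the form $\pi=e^{(\varphi(x)+\psi(y)-c(x,y))/\epsilon}\mu\otimes\nu$, and $\J(P)-\J(\pi)=\epsilon H(P\,|\,\pi)$ on $\Pi(\mu,\nu)$; see \cite{Nutz}. For $\mu=e^{-U}dx$ and $\nu=e^{-V}dy$, Conforti, Lacker and Pal \cite{CLP} introduced the \emph{projected Langevin dynamics}
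\begin{equation}\label{eq:SDE}
\begin{split}
dX_t&=\big(\E[\nabla_xc(X_t,Y_t)\,|\,X_t]-\nabla_xc(X_t,Y_t)-\epsilon\nabla U(X_t)\big)dt+\sqrt{2\epsilon}\,dB_t,\\
dY_t&=\big(\E[\nabla_yc(X_t,Y_t)\,|\,Y_t]-\nabla_yc(X_t,Y_t)-\epsilon\nabla V(Y_t)\big)dt+\sqrt{2\epsilon}\,dB'_t,
\end{split}
\end{equation}
driven by independent Brownian motions. They work under the following hypotheses.

\begin{assumption}\label{as:main}
The functions $c,U,V$ are $C^2$, and $\mu,\nu$ are subgaussian probability measures. The cost is nonnegative with bounded Hessian, and $\nabla^2U,\nabla^2V$ are bounded below. Finally, $U\in L^1(\mu)$, $V\in L^1(\nu)$, and $|\nabla U|\in L^p(\mu)$, $|\nabla V|\in L^p(\nu)$ for some $p>2(d+1)$.
\end{assumption}

By \cite[Theorem 1.1]{CLP}, for each initial law $P_0\in\Pi(\mu,\nu)$ the SDE has a unique in law weak solution, and its time marginals $P_t$ stay in $\Pi(\mu,\nu)$. Moreover $P_t\to\pi$ in entropy and in $\W_2$, and the conditional expectations in \eqref{eq:SDE} converge to $\nabla\varphi$ and $\nabla\psi$. That theorem gives no rate. Exponential rates are obtained in \cite[Corollary 1.3, Theorem 1.4]{CLP} for the quadratic cost, under convexity assumptions on both marginals, and for $\epsilon$ above a threshold. The threshold is positive unless both marginals are isotropic Gaussians, and the behavior below it is \cite[Open Problem 2]{CLP}.

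We show that there is no threshold. Call $U_0:\R^d\to\R$ \emph{$a$-convex} if $U_0-a|\cdot|^2/2$ is convex. With $\osc=\sup-\inf$, define
\begin{equation}\label{eq:lambda}
\begin{gathered}
\omega_U(a):=\inf\{\osc(U-U_0):U_0\text{ is $a$-convex}\},\qquad
\Lambda_X:=\sup_{x,y,y'}\|\nabla^2_{xx}c(x,y)-\nabla^2_{xx}c(x,y')\|_{\mathrm{op}},\\
\lambda_X:=\sup_{\alpha>0}\,2\alpha\exp\big(-\omega_U(\alpha+\Lambda_X/\epsilon)\big).
\end{gathered}
\end{equation}
Define $\Lambda_Y$ and $\lambda_Y$ in the same way from $V$ and $\nabla^2_{yy}c$. For the quadratic cost $\Lambda_X=\Lambda_Y=0$, so that $\lambda_X,\lambda_Y$ do not depend on $\epsilon$. Our main result is the following.

\begin{theorem}\label{th:main}
Grant Assumption \ref{as:main}, let $\epsilon>0$, and suppose that $r:=\epsilon(\lambda_X+\lambda_Y)$ is positive. Then, for any $P_0\in\Pi(\mu,\nu)$:
\begin{enumerate}
\item $H(P_t\,|\,\pi)\le e^{-r(t-s)}H(P_s\,|\,\pi)$ for $t\ge s\ge0$, and the right-hand side is finite if $s>0$.
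\item There is $C<\infty$ such that, for $t\ge1$, we have $\W_2^4(P_t,\pi)\le Ce^{-rt}$ and
\[
\E\big|\E[\nabla_xc(X_t,Y_t)\,|\,X_t]-\nabla\varphi(X_t)\big|^2+\E\big|\E[\nabla_yc(X_t,Y_t)\,|\,Y_t]-\nabla\psi(Y_t)\big|^2\le Cte^{-rt}.
\]
\end{enumerate}
In particular, let $c(x,y)=|x-y|^2/2$, $\nabla^2U\succeq\alpha_U\Id$ and $\nabla^2V\succeq\alpha_V\Id$, where at least one of $\alpha_U,\alpha_V\in\R$ is positive. Then (1) and (2) hold for every $\epsilon>0$, with
\begin{equation}\label{eq:rate}
r\ge2\epsilon(\alpha_U^++\alpha_V^+).
\end{equation}
\end{theorem}

The proof is completed in Section \ref{se:longtime}. The exponent in \eqref{eq:rate} cannot be improved; see Proposition \ref{pr:sharp}. The rest of the introduction presents the functional inequality behind the theorem (Section \ref{se:LSI}), some special cases and consequences (Section \ref{se:special}), and related work (Section \ref{se:lit}).

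\subsection{Energy decay and a one-sided logarithmic Sobolev inequality}\label{se:LSI}

For $P\in\Pi(\mu,\nu)$ and $R=\log dP/d\pi$, the projected Fisher information of \cite{CLP} is
\[
\Ib(P\,|\,\pi):=\E_P\big|\nabla_xR-\E_P[\nabla_xR\,|\,X]\big|^2+\E_P\big|\nabla_yR-\E_P[\nabla_yR\,|\,Y]\big|^2
\]
if the weak gradient $\nabla R$ exists in $L^2(P)$, and is infinite otherwise. Under Assumption \ref{as:main}, \cite[Lemma 4.1]{CLP} states that $H(P_t\,|\,\pi)<\infty$ for $t>0$, and that
\begin{equation}\label{eq:dissipation}
H(P_t\,|\,\pi)+\epsilon\int_s^t\Ib(P_\tau\,|\,\pi)\,d\tau\le H(P_s\,|\,\pi),\qquad t>s\ge0.
\end{equation}
The task is therefore to bound $H$ by $\Ib$. It turns out that each half of $\Ib$ controls $H$ on its own.

The first half makes sense for any $\nu$. We say that $P\in\Pi(\mu,\nu)$ \emph{has score} $u\in L^2(P;\R^d)$ if $P=p\,\mu\otimes\nu$ and, for $\nu$-a.e.\ $y$, the function $p(\cdot,y)$ is in $W^{1,1}_{\mathrm{loc}}$ with $\nabla_xp=pu$. In this case $\E_P[u\,|\,X]=0$, because $\int p(x,y)\nu(dy)=1$, and we set
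\[
\Ib_X(P):=\E_P\Big|u+\epsilon^{-1}\big(\nabla_xc-\E_P[\nabla_xc\,|\,X]\big)\Big|^2.
\]
If $P$ has no score, set $\Ib_X(P):=\infty$. Define $\Ib_Y$ symmetrically.

\begin{theorem}\label{th:LSI}
Let $\mu=e^{-U}dx$ be a probability measure, with $U:\R^d\to\R$ Borel, and let $c\ge0$ be $C^2$ with bounded Hessian. Let $\epsilon>0$, and suppose $\lambda_X>0$. Then, for every probability measure $\nu$ with finite second moment,
\begin{equation}\label{eq:onesided}
\lambda_X\big(\J(P)-\J(\pi)\big)\le\epsilon\,\Ib_X(P),\qquad\forall P\in\Pi(\mu,\nu).
\end{equation}
Consequently, under the hypotheses of Theorem \ref{th:main},
\begin{equation}\label{eq:PLSI}
H(P\,|\,\pi)\le\frac1{\lambda_X+\lambda_Y}\,\Ib(P\,|\,\pi),\qquad\forall P\in\Pi(\mu,\nu).
\end{equation}
\end{theorem}

In \cite{CLP}, an inequality of the form \eqref{eq:PLSI} is proved by treating the conditional expectations in $\Ib$ as errors, to be absorbed by log-Sobolev inequalities for the conditional laws of $\pi$. This is the source of the threshold. Our proof uses no convexity estimates for $\varphi,\psi$. We reduce to finitely supported $\nu$, adjoin Gaussian coordinates to $\mu$, and minimize the deficit in \eqref{eq:onesided}. The extra coordinates force the second variation of $\Ib_X$ at a minimizer to be nonnegative, even in directions which change $\nu$. A Bochner-type identity then shows that the minimizer is $\pi$.

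\subsubsection{Log-concave marginals}
For the quadratic cost and $\nabla^2U\succeq\alpha_U\Id$ with $\alpha_U>0$, the choice $U_0=U$ gives $\lambda_X\ge2\alpha_U$. This and its counterpart for $V$ prove \eqref{eq:rate}. Thus the projected inequality holds with the Bakry-\'Emery constant of $\mu$, whatever $\nu$ and $\epsilon$ may be.

The result is stronger than \cite[Corollary 1.3]{CLP} above the threshold as well. The exponent found there decreases strictly with the upper Hessian bounds $\beta_U,\beta_V$ of $U,V$. It equals $2\epsilon(\alpha_U+\alpha_V)$ only when $\beta_U=\alpha_U$ and $\beta_V=\alpha_V$.

\subsubsection{Asymptotically log-concave marginals}
The integrated convexity profile of $U$ is
\[
\kappa_U(\ell):=\inf\big\{\ell^{-2}(\nabla U(x)-\nabla U(x'))\cdot(x-x'):|x-x'|=\ell\big\},\qquad\ell>0.
\]
The condition on $\kappa_U$ in part (1) below is that of \cite[Theorem 1.4]{CLP}, but it is imposed on only one marginal.

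\begin{corollary}\label{co:profile}
Grant Assumption \ref{as:main}.
\begin{enumerate}
\item Suppose $\kappa_U(\ell)\ge\alpha_U-L_U1_{\{\ell\le R_U\}}$ for all $\ell>0$, with $\alpha_U>0$ and $L_U,R_U\ge0$. Then
\[
r\ge2(\epsilon\alpha_U-\Lambda_X)^+\,e^{-L_UR_U^2/2}.
\]
For the quadratic cost, this gives $r\ge2\epsilon\alpha_Ue^{-L_UR_U^2/2}$ for every $\epsilon>0$.
\item Suppose $\kappa_U(\ell)\to\infty$ as $\ell\to\infty$, as is the case for $U(x)=|x|^4-|x|^2+\mathrm{const}$. Then $r>0$ for every $\epsilon>0$ and every cost allowed by Assumption \ref{as:main}.
\end{enumerate}
\end{corollary}

\subsection{Special cases and extensions}\label{se:special}

\subsubsection{Gaussian marginals and optimality}

\begin{proposition}\label{pr:sharp}
Let $c(x,y)=|x-y|^2/2$, $\mu=N(0,\alpha_U^{-1}\Id)$, $\nu=N(0,\alpha_V^{-1}\Id)$ and $\epsilon>0$.
\begin{enumerate}
\item The law $\check\pi$ of $(-X,Y)$ under $\pi$ satisfies $\Ib_X(\check\pi)=2\alpha_UH(\check\pi\,|\,\pi)$ and $\Ib_Y(\check\pi)=2\alpha_VH(\check\pi\,|\,\pi)$, and $0<H(\check\pi\,|\,\pi)<\infty$.
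\item If $d\ge2$ and $P_0\in\Pi(\mu,\nu)$ is such that $\E_{P_0}[X\otimes Y]$ is not symmetric, then
\[
\lim_{t\to\infty}t^{-1}\log H(P_t\,|\,\pi)=-2\epsilon(\alpha_U+\alpha_V).
\]
\end{enumerate}
\end{proposition}

\subsubsection{The small-noise limit}
For the quadratic cost, the constant in \eqref{eq:onesided} is uniform in $\epsilon$ and $\nu$, so the inequality survives as $\epsilon\to0$. Write $\|A\|_*$ for the sum of the singular values of a matrix $A$.

\begin{theorem}\label{th:maps}
Let $\mu=e^{-U}dx$ be a probability measure with $U$ $\alpha$-convex, $\alpha>0$. For every Lipschitz map $T:\R^d\to\R^d$,
\begin{equation}\label{eq:maps}
\int|x-T(x)|^2\,\mu(dx)-\W_2^2(\mu,T_\#\mu)\le\frac2\alpha\int\big(\|DT\|_*-\tr DT\big)\,d\mu.
\end{equation}
\end{theorem}

The integrand on the right vanishes exactly where $DT$ is symmetric and positive semidefinite. So \eqref{eq:maps} quantifies the fact that gradients of convex functions are optimal maps. Equality holds for $\mu=N(0,\alpha^{-1}\Id)$ and orthogonal $T$. Remark \ref{re:bubble} derives the Gaussian multi-bubble inequality from \eqref{eq:maps}.

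\subsubsection{Non-stationary marginals}
As in \cite{CLP}, we only treat initial laws in $\Pi(\mu,\nu)$. We also make no claim about rates when $\lambda_X=\lambda_Y=0$.

\begin{problem}
Does the exponent \eqref{eq:rate} remain valid, possibly with the sum replaced by a minimum, when $P_0\notin\Pi(\mu,\nu)$?
\end{problem}

\subsection{Additional prior literature}\label{se:lit}

After \cite{CLP}, the closest work is that of Feng, Sauldubois and Zhang \cite{FSZ}. On the flat torus, they prove exponential convergence of \eqref{eq:SDE} for every $\epsilon$ and every initial law, also by means of a projected log-Sobolev inequality. Their argument uses compactness of the state space and two-sided bounds on the densities, and their theorem does not specify how the rate depends on $\epsilon$ or on the dimension. It does not apply on $\R^d$. A version of the dynamics for weak optimal transport is studied in \cite{SZ}. For Sinkhorn's algorithm, exponential convergence for log-concave marginals and all $\epsilon$, with a rate linear in $\epsilon$, was proved by Chiarini, Conforti, Greco and Tamanini \cite{CCGT}, using semiconcavity of the potentials.

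Several ideas in our proof come from elsewhere. Proving a log-Sobolev inequality through its extremals goes back to Rothaus \cite{Rothaus}. Lemma \ref{le:splitting} adapts an argument from the work of Milman and Neeman \cite{MN} on Gaussian clusters: volume-preserving translations force a minimizer to split off a line, and odd variations along this line remove the volume constraint. Testing a stability inequality with derivatives of the solution is familiar from Sternberg and Zumbrun \cite{StZ}. Bounded perturbations are handled in the manner of Holley and Stroock \cite{HS}. The main new ingredient is Lemma \ref{le:rigidity}, in which the terms created by the conditional expectations combine with the second variation to form a sum of squares.

\subsection{Organization of the paper}
Section \ref{se:finite} proves the inequality for smooth data and a finitely supported second marginal, and Section \ref{se:general} removes these restrictions. Section \ref{se:longtime} contains the results on the dynamics, and Section \ref{se:smallnoise} treats the small-noise limit. Existence and regularity of minimizers are deferred to Appendix \ref{ap:reg}.

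\section{The case of a finitely supported marginal}\label{se:finite}

Let $W,c_1,\dots,c_q$ be smooth functions on $\R^n$. Assume that each $\nabla^2c_i$ is bounded, and that $m=e^{-W}dx$ is a probability measure with finite second moment. Write $\dv_mF=\dv F-\nabla W\cdot F$. Our matrix conventions are $(DF)_{kl}=\partial_lF^k$ and $(a\otimes b)_{kl}=a^kb^l$, and $|\cdot|$ is the Frobenius norm.

A \emph{profile} is a family $\rho=(\rho_1,\dots,\rho_q)$ of nonnegative functions with $\sum_i\rho_i=1$ and $\sqrt{\rho_i}\in H^1(m)$. It plays the role of the conditional law of $Y$ given $X$. Its \emph{masses} are the numbers $\int\rho_i\,dm$. For a family $h=(h_i)$ of scalars, vectors or matrices, write $\av h=\sum_i\rho_ih_i$, which is a function of $x$. Set
\[
u_i=\nabla\log\rho_i,\qquad z_i=\av{\nabla c}-\nabla c_i,\qquad\xi_i=u_i-z_i,
\]
with $u_i=0$ where $\rho_i=0$. Then $\av u=\av z=\av\xi=0$. The functionals
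\[
\cI(\rho)=\int\av{|\xi|^2}\,dm,\qquad\cH(\rho)=\int\av{\log\rho+c}\,dm
\]
are finite for every profile. A \emph{Gibbs profile} is one of the form $\sigma_i=e^{a_i-c_i}/\sum_je^{a_j-c_j}$ with $a\in\R^q$. It satisfies $\cI(\sigma)=0$.

\begin{proposition}\label{pr:finite}
Let $n=d$ and $0<\beta<\alpha$. Assume that
\begin{equation}\label{eq:curvature}
\nabla^2W+\nabla^2c_i-\nabla^2c_j\succeq\alpha\Id\quad\text{on }\R^d,\text{ for all }i,j.
\end{equation}
Then, for each profile $\rho$ with positive masses, there is a Gibbs profile $\sigma$ such that
\[
2\beta\int\sum_i\rho_i\log\frac{\rho_i}{\sigma_i}\,dm\le\cI(\rho).
\]
\end{proposition}

The proof rests on four lemmas, which we state first. Fix $\beta>0$ and positive masses summing to one. A \emph{minimizer} means a minimizer of $\cG:=\cI-2\beta\cH$ among profiles with these masses.

\begin{lemma}[Regularity]\label{le:reg}
A minimizer exists, and every minimizer is smooth with all $\rho_i>0$ on $\R^n$.
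\end{lemma}

Given a smooth positive profile, a \emph{test family} is a family $h_1,\dots,h_q\in C_c^\infty(\R^n)$ with $\av h=0$. For a test family, define
\[
\cQ(h):=\int\big(\av{|\nabla h|^2}-|\av{hz}|^2\big)\,dm.
\]

\begin{lemma}[First and second variation]\label{le:variation}
For a minimizer $\rho$, there are constants $a_i$ and a smooth function $A$ such that
\begin{equation}\label{eq:EL}
2\dv\xi_i+2\xi_i\cdot(u_i-\nabla W)-|\xi_i|^2+2\beta(\log\rho_i+c_i)=a_i+A,\qquad i=1,\dots,q.
\end{equation}
Moreover, if $h$ is a test family with $\int\rho_ih_i\,dm=0$ for every $i$, then
\begin{equation}\label{eq:stable}
\cQ(h)\ge\beta\int\av{h^2}\,dm.
\end{equation}
\end{lemma}

The \emph{$N$-extension} of data $(W,c_i)$ on $\R^d$ consists of the following data on $\R^d\times\R^N$. The measure is $m\otimes\gamma_\beta^{\otimes N}$, where $\gamma_\beta=N(0,\beta^{-1})$, so that the potential is $W(x')+\beta|x''|^2/2$ up to a constant. The costs are $c_i(x')$. We keep the symbols $m,W,c_i$ for the extended data.

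\begin{lemma}[Removing the mass constraint]\label{le:splitting}
Let $\rho$ be a minimizer for the $q$-extension. After a rotation of $\R^q$, it does not depend on the last coordinate. As a profile for the $(q-1)$-extension, it satisfies \eqref{eq:EL}, and $\cQ(h)\ge0$ for every test family $h$.
\end{lemma}

\begin{lemma}[Rigidity]\label{le:rigidity}
Let $\rho$ be a smooth positive profile satisfying \eqref{eq:EL}, with $\cQ(h)\ge0$ for every test family. Suppose that
\[
K:=\sum_i\rho_i\,\xi_i\cdot\big(\nabla^2W+\nabla^2c_i-\av{\nabla^2c}-\beta\Id\big)\xi_i
\]
is nonnegative everywhere. Then $K\equiv0$, and $u_i\cdot u_j\equiv z_i\cdot z_j$ for all $i,j$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:finite}]
Let $\sigma$ be a minimizer for the $q$-extension, with the same masses as $\rho$. By Lemma \ref{le:splitting} we may regard it as a profile on $\R^d\times\R^{q-1}$. Let $u_i,z_i,\xi_i$ be the vector fields of $\sigma$, and split $\xi_i=(\xi_i',\xi_i'')$ according to this product.

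The matrix in the definition of $K$ is block diagonal. Its second block is zero, and its first block is at least $(\alpha-\beta)\Id$, by averaging \eqref{eq:curvature} over $j$. Hence $K\ge(\alpha-\beta)\sum_i\sigma_i|\xi_i'|^2$, and Lemma \ref{le:rigidity} gives $\xi_i'=0$ and $|u_i|=|z_i|$. Since $z_i$ has no component in $\R^{q-1}$,
\[
0=|z_i+\xi_i|^2-|z_i|^2=|\xi_i''|^2.
\]
Thus $\xi_i=0$ for all $i$. This means that $\nabla(\log\sigma_i+c_i)$ does not depend on $i$, so $\sigma$ is a Gibbs profile. In particular, it is a function of $x'\in\R^d$ alone.

Viewed as a function on $\R^d\times\R^q$, the profile $\rho$ is a competitor, with the same values of $\cI$ and $\cH$. From $\cG(\rho)\ge\cG(\sigma)$ we get $\cI(\rho)\ge2\beta(\cH(\rho)-\cH(\sigma))$. Finally, $\log\sigma_i+c_i$ is the sum of a constant depending on $i$ and an integrable function not depending on $i$. As $\rho$ and $\sigma$ have the same masses, it follows that $\cH(\rho)-\cH(\sigma)=\int\sum_i\rho_i\log(\rho_i/\sigma_i)\,dm$.
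\end{proof}

Lemma \ref{le:reg} is proved in Appendix \ref{ap:reg}, and the other three are proved below. We use cutoffs $\chi_\ell\in C_c^\infty(\R^n;[0,1])$, equal to one on the centered ball of radius $\ell$, with $|\nabla\chi_\ell|\le2/\ell$. Since $\cI(\rho)<\infty$,
\begin{equation}\label{eq:cutoff}
e_\ell:=\int|\nabla\chi_\ell|^2\av{|\xi|^2}\,dm\longrightarrow0\qquad\text{as }\ell\to\infty.
\end{equation}
No other integrability at infinity will be needed.

\subsection{First and second variation}

\begin{proof}[Proof of Lemma \ref{le:variation}]
Let $h$ be a test family. For small $|s|$, $\rho_i^s=\rho_i(1+sh_i)$ is a profile. The integrand of $\cI(\rho^s)$ is the variance, under the weights $\rho^s_i$, of
\[
\nabla\log\rho_i^s-z_i=\xi_i+\frac{s\nabla h_i}{1+sh_i}.
\]
The mean of this family under the same weights is $-s\av{hz}$. Therefore
\begin{align*}
\cI(\rho^s)&=\int\bigg(\Big\langle(1+sh)|\xi|^2+2s\,\xi\cdot\nabla h+\frac{s^2|\nabla h|^2}{1+sh}\Big\rangle-s^2|\av{hz}|^2\bigg)dm,\\
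\cH(\rho^s)&=\cH(\rho)+s\int\av{h(\log\rho+c)}\,dm+\frac{s^2}2\int\av{h^2}\,dm+O(s^3).
\end{align*}
Let $E_i$ denote the left-hand side of \eqref{eq:EL}. Integrating the term $\xi\cdot\nabla h$ by parts gives
\[
\cG(\rho^s)=\cG(\rho)-s\int\av{hE}\,dm+s^2\Big(\cQ(h)-\beta\int\av{h^2}\,dm\Big)+O(s^3).
\]
If $\int\rho_ih_i\,dm=0$ for all $i$, then $\rho^s$ has the same masses as $\rho$. For such $h$ the linear term vanishes, and \eqref{eq:stable} holds.

By linear algebra, there is then $a\in\R^q$ such that $g_i:=E_i-a_i$ satisfies $\int\av{hg}\,dm=0$ for every test family. The choice $h_i=\chi_\ell(g_i-\av g)$ shows that $g_i=\av g=:A$ for all $i$.
\end{proof}

\subsection{The role of the Gaussian coordinates}

\begin{proof}[Proof of Lemma \ref{le:splitting}]
\textbf{Step 1.} We compute $\cQ$ on translations. Let $v\in\{0\}\times\R^q$ be a unit vector. Put
\[
w_i=\partial_v\log\rho_i=\xi_i\cdot v,\qquad k=\av{wz}.
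\]
Then $\av w=0$. Since $\partial_vc_i=0$, we have $\partial_vz_i=\av{w\nabla c}=-k$. Hence
\[
\partial_vu_i=\nabla w_i,\qquad\partial_v\xi_i=\nabla w_i+k,\qquad\partial_v\nabla W=\beta v.
\]
Differentiating \eqref{eq:EL} in the direction $v$ gives
\[
2\dv(\nabla w_i+k)+2(\nabla w_i+k)\cdot(u_i-\nabla W)+2\xi_i\cdot(\nabla w_i-\beta v)-2\xi_i\cdot(\nabla w_i+k)+2\beta w_i=\partial_vA.
\]
The two terms containing $\beta$ cancel. It follows that $\Delta w_i+\nabla w_i\cdot(u_i-\nabla W)+k\cdot z_i$ does not depend on $i$. Multiplying it by $\rho_iw_i$ and summing gives zero, which means that
\[
\dv_m\av{w\nabla w}=\av{|\nabla w|^2}-|k|^2.
\]
Consequently,
\begin{equation}\label{eq:translation}
\cQ(\chi_\ell w)=\int\Big(\dv_m\big(\chi_\ell^2\av{w\nabla w}\big)+|\nabla\chi_\ell|^2\av{w^2}\Big)dm\le e_\ell.
\end{equation}

\noindent\textbf{Step 2.} We find a direction along which $\rho$ is constant. The linear map $v\mapsto(\int\chi_\ell\,\partial_v\rho_i\,dm)_{i\le q}$ sends the $q$-dimensional space $\{0\}\times\R^q$ into the hyperplane of vectors with zero sum. So its kernel contains a unit vector $v_\ell$. For $v=v_\ell$, the inequality \eqref{eq:stable} applies to $\chi_\ell w$, and \eqref{eq:translation} gives
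\[
\beta\int\chi_\ell^2\av{(u\cdot v_\ell)^2}\,dm\le e_\ell.
\]
Along a subsequence, $v_\ell$ converges to a unit vector $v$. By Fatou's lemma and \eqref{eq:cutoff}, $\partial_v\rho\equiv0$. The data are invariant under rotations of $\R^q$, so we may take $v$ to be the last coordinate vector. The fields $u_i,z_i,\xi_i$ are orthogonal to $v$ and constant along $v$. Hence \eqref{eq:EL} passes to the $(q-1)$-extension.

\noindent\textbf{Step 3.} Let $m'$ and $\cQ'$ be the measure and the quadratic form of the $(q-1)$-extension, and let $h$ be any test family for it. Let $\eta\in C_c^\infty(\R)$ be an odd function of the last coordinate $\tau$. Then $\int\rho_ih_i\eta\,dm=0$ for all $i$, and \eqref{eq:stable} applied to $h\eta$ reads
\[
\cQ'(h)\int\eta^2\,d\gamma_\beta\ge\int\av{h^2}\,dm'\int\big(\beta\eta^2-(\eta')^2\big)\,d\gamma_\beta.
\]
Let $\eta$ tend to the function $\tau\mapsto\tau$ in $H^1(\gamma_\beta)$. The last integral tends to zero, and we obtain $\cQ'(h)\ge0$.
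\end{proof}

\subsection{A key identity}

\begin{proof}[Proof of Lemma \ref{le:rigidity}]
Let $b=\av{\nabla c}$, $S_i=D\xi_i$ and $M_i=S_i-\av S$. Since $\xi_i=\nabla(\log\rho_i+c_i)-b$, the matrices $M_i$ are symmetric, although the $S_i$ need not be. Differentiating $\av\xi=0$ and the definition of $b$, we find
\begin{equation}\label{eq:means}
\av S=-\av{\xi\otimes u},\qquad Du_i-S_i=Db-\nabla^2c_i=\av{\nabla^2c}-\nabla^2c_i-\av{z\otimes u}.
\end{equation}
Because $\av\xi=0$, we also have $\av{S\xi}=\av{S^\top\xi}=\av{M\xi}$. Set
\[
\delta_{ij}=u_i\cdot u_j-z_i\cdot z_j,\qquad
\Gamma=\sum_{i,j}\rho_i\rho_j\,\delta_{ij}^2,\qquad
\Xi=\sum_{i,j}\rho_i\rho_j\,\delta_{ij}\,\xi_i\cdot\xi_j.
\]

\noindent\textbf{Step 1.} We prove the identity
\begin{equation}\label{eq:Bochner}
\dv_m\av{M\xi}=\av{|M|^2}+K+\tfrac12(\Gamma+\Xi).
\end{equation}
Applying $\xi_i\cdot\nabla$ to \eqref{eq:EL} gives
\[
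2\xi_i\cdot\nabla\dv\xi_i+2(S_i\xi_i)\cdot(u_i-\nabla W)+2\xi_i\cdot(Du_i-S_i-\nabla^2W)\xi_i+2\beta\,\xi_i\cdot(\xi_i+b)=\xi_i\cdot\nabla A.
\]
Average over $i$, using $\av\xi=0$ and \eqref{eq:means}:
\[
\big\langle\xi\cdot\nabla\dv\xi+(S\xi)\cdot(u-\nabla W)\big\rangle=K+\sum_{i,j}\rho_i\rho_j(\xi_i\cdot u_j)(\xi_i\cdot z_j).
\]
Since $\dv(S_i\xi_i)=\xi_i\cdot\nabla\dv\xi_i+\tr(S_i^2)$, the left-hand side equals $\dv_m\av{S\xi}-\av{\tr(S^2)}$. By the symmetry of $M_i$ and \eqref{eq:means},
\[
\av{\tr(S^2)}=\av{|M|^2}+\tr(\av S^2)=\av{|M|^2}+\sum_{i,j}\rho_i\rho_j(\xi_i\cdot u_j)(\xi_j\cdot u_i).
\]
From $\xi_i=u_i-z_i$ we have the two relations
\[
\xi_j\cdot u_i+\xi_i\cdot z_j=\delta_{ij},\qquad\xi_i\cdot u_j+\xi_j\cdot u_i=\delta_{ij}+\xi_i\cdot\xi_j.
\]
The first one yields
\[
\dv_m\av{M\xi}=\av{|M|^2}+K+\sum_{i,j}\rho_i\rho_j(\xi_i\cdot u_j)\,\delta_{ij}.
\]
Symmetrizing the sum in $(i,j)$ and using the second one gives \eqref{eq:Bochner}.

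\noindent\textbf{Step 2.} The only term in \eqref{eq:Bochner} without a sign is $\Xi$, and we control it by the second variation. Write $\chi=\chi_\ell$ and $\Theta=2\int\chi\nabla\chi\cdot\av{M\xi}\,dm$. Each coordinate $(\chi\xi_i^k)_{i\le q}$ is a test family. Summing $\cQ(\chi\xi^k)\ge0$ over $k$ gives
\[
0\le\int\chi^2\big(\av{|S|^2}-|\av{\xi\otimes z}|^2\big)\,dm+\Theta+e_\ell.
\]
By \eqref{eq:means}, $\av{|S|^2}=\av{|M|^2}+|\av{\xi\otimes u}|^2$. Also $|\av{\xi\otimes u}|^2-|\av{\xi\otimes z}|^2=\Xi$. Thus
\[
\int\chi^2\big(\av{|M|^2}+\Xi\big)\,dm\ge-\Theta-e_\ell.
\]
On the other hand, integrating \eqref{eq:Bochner} against $2\chi^2\,dm$ gives
\[
\int\chi^2\big(2\av{|M|^2}+2K+\Gamma+\Xi\big)\,dm=-2\Theta.
\]
Subtracting, we get $\int\chi^2(\av{|M|^2}+2K+\Gamma)\,dm\le-\Theta+e_\ell$. By Young's inequality, $|\Theta|\le\int\chi^2\av{|M|^2}\,dm+e_\ell$. Hence
\[
\int\chi_\ell^2\,(2K+\Gamma)\,dm\le2e_\ell.
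\]
Both $K$ and $\Gamma$ are nonnegative and continuous, so they vanish by \eqref{eq:cutoff}.
\end{proof}

\section{The projected logarithmic Sobolev inequality}\label{se:general}

\subsection{Proof of Theorem \ref{th:LSI}}
Replacing $c$ by $c/\epsilon$, we may assume $\epsilon=1$ in the proof of \eqref{eq:onesided}. Fix $\alpha>0$ and an $(\alpha+\Lambda_X)$-convex function $U_0$ with $\omega:=\osc(U-U_0)<\infty$. In particular, $U$ is locally bounded and $\mu$ has moments of all orders. By \eqref{eq:lambda}, it suffices to prove
\begin{equation}\label{eq:goal}
\J(P)-\J(\pi)\le\frac{e^\omega}{2\alpha}\,\Ib_X(P)
\end{equation}
for each $P\in\Pi(\mu,\nu)$ which has a score $u$.

\medskip
\noindent\textbf{Step 1.} Suppose that the support of $\nu$ is a finite set $\{y_1,\dots,y_q\}$. Let $\rho_i(x)=P(Y=y_i\,|\,X=x)$ and $\rho_i^*(x)=\pi(Y=y_i\,|\,X=x)$. Fix $0<\eta<\alpha/3$.

Every convex function on $\R^d$ is a uniform limit of smooth convex functions \cite{Azagra}. So there is a smooth $(\alpha+\Lambda_X)$-convex $W$ with $\osc(U-W)\le\omega+\eta$, which we normalize so that $m=e^{-W}dx$ is a probability measure. Then $k_-\le d\mu/dm\le k_+$ for positive constants with $k_+/k_-\le e^{\omega+\eta}$.

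By mollification and a partition of unity, choose smooth $c_i$ such that $c_i-c(\cdot,y_i)$ and its first two derivatives are bounded by $\eta$ on $\R^d$. Then \eqref{eq:curvature} holds with $\alpha-2\eta$ in place of $\alpha$. Moreover $\rho$ is a profile with positive masses, since $\sum_i\int|\nabla\rho_i|^2/\rho_i\,d\mu=\E_P|u|^2<\infty$.

Apply Proposition \ref{pr:finite} with $\beta=\alpha-3\eta$, and let $\sigma$ be the resulting Gibbs profile. Write $D(\rho)=\sum_i\rho_i\log(\rho_i/\sigma_i)$, a nonnegative function of $x$. Since $P$ and $\pi$ have the same marginals, the form of $\sigma$ gives
\[
\J(P)-\J(\pi)\le\int D(\rho)\,d\mu-\int D(\rho^*)\,d\mu+2\eta\le k_+\int D(\rho)\,dm+2\eta\le\frac{k_+}{2\beta}\,\cI(\rho)+2\eta.
\]
Conditional centering is a contraction of $L^2(P)$, so
\[
\cI(\rho)\le k_-^{-1}\int\av{|\xi|^2}\,d\mu\le k_-^{-1}\big(\Ib_X(P)^{1/2}+\eta\big)^2.
\]
Letting $\eta\to0$ proves \eqref{eq:goal}.

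\medskip
\noindent\textbf{Step 2.} For general $\nu$, choose Borel maps $\tau_n:\R^d\to\R^d$ with finite range, converging to the identity in $L^2(\nu)$. Put $Y_n=\tau_n(Y)$ and $\nu_n=(\tau_n)_\#\nu$. Let $P^n$ and $Q^n$ be the laws of $(X,Y_n)$ under $P$ and $\pi$, respectively.

By Fubini's theorem, $P^n$ has score $\E_P[u\,|\,X,Y_n]$. A conditional mean minimizes the mean square error, so Jensen's inequality gives
\[
\Ib_X(P^n)\le\E_P\big|u+\nabla_xc(X,Y_n)-\E_P[\nabla_xc(X,Y)\,|\,X]\big|^2.
\]
The right-hand side converges to $\Ib_X(P)$, because $\nabla_xc$ is Lipschitz.

Since $\nabla c$ has linear growth, $\int c\,dP^n\to\int c\,dP$ and $\int c\,dQ^n\to\int c\,d\pi$. Joint lower semicontinuity of entropy and the data processing inequality give
\[
H(P\,|\,\mu\otimes\nu)\le\liminf_nH(P^n\,|\,\mu\otimes\nu_n),\qquad H(Q^n\,|\,\mu\otimes\nu_n)\le H(\pi\,|\,\mu\otimes\nu).
\]
Let $\J_n$ be the functional $\J$ for the marginals $(\mu,\nu_n)$. Using $\J_n(Q^n)\ge\min\J_n$ and Step 1,
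\[
\J(P)-\J(\pi)\le\liminf_n\big(\J_n(P^n)-\J_n(Q^n)\big)\le\frac{e^\omega}{2\alpha}\,\Ib_X(P).
\]
This proves \eqref{eq:onesided}.

\medskip
\noindent\textbf{Step 3.} Return to general $\epsilon$, grant Assumption \ref{as:main}, and let $\Ib(P\,|\,\pi)<\infty$. By \cite[Proposition 4.4, Lemma 4.5]{CLP}, the potentials are $C^1$, with
\begin{equation}\label{eq:potentials}
\nabla\varphi(X)=\E_\pi[\nabla_xc\,|\,X],\qquad\nabla\psi(Y)=\E_\pi[\nabla_yc\,|\,Y].
\end{equation}
By the chain rule, $P$ has score $u=\nabla_xR+(\nabla\varphi-\nabla_xc)/\epsilon\in L^2(P)$. As $\E_P[u\,|\,X]=0$, the first half of $\Ib(P\,|\,\pi)$ equals $\Ib_X(P)$. Likewise the second half equals $\Ib_Y(P)$. Adding \eqref{eq:onesided} to its counterpart for $Y$, and omitting either one if its constant is zero, gives \eqref{eq:PLSI}. \hfill\qedsymbol

\subsection{Proof of Corollary \ref{co:profile}}
Under the hypothesis of (1), integration along the segment from $x$ to $x'$ gives
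\[
U(x')-U(x)-\nabla U(x)\cdot(x'-x)\ge\int_0^{|x'-x|}\ell\,\big(\alpha_U-L_U1_{\{\ell\le R_U\}}\big)\,d\ell\ge\frac{\alpha_U}2|x'-x|^2-\frac{L_UR_U^2}2.
\]
Define
\[
U_0(x'):=\sup_x\Big\{U(x)+\nabla U(x)\cdot(x'-x)+\frac{\alpha_U}2|x'-x|^2\Big\}.
\]
This function is $\alpha_U$-convex, and $U\le U_0\le U+L_UR_U^2/2$. Hence $\omega_U(\alpha_U)\le L_UR_U^2/2$. Part (1) follows by taking $\alpha=\alpha_U-\Lambda_X/\epsilon$ in \eqref{eq:lambda} when this number is positive.

In (2), $\kappa_U$ is bounded below by Assumption \ref{as:main}. So the hypothesis of (1) holds with $\alpha_U$ as large as we wish, for suitable $L_U$ and $R_U$. \hfill\qedsymbol

\section{Exponential convergence and its optimality}\label{se:longtime}

The squared Hellinger distance is at most the relative entropy. By Cauchy-Schwarz, every Borel function $g$ therefore satisfies
\begin{equation}\label{eq:Hellinger}
\Big(\int|g|\,d|P-\pi|\Big)^2\le2\big(\E_Pg^2+\E_\pi g^2\big)H(P\,|\,\pi).
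\end{equation}

\subsection{Proof of Theorem \ref{th:main}}
Let $h(t)=H(P_t\,|\,\pi)$. By \eqref{eq:dissipation} and \eqref{eq:PLSI}, $h$ is nonincreasing and $h(t)+r\int_s^th\le h(s)$. Thus $(1+r(t-s))h(t)\le h(s)$. Iterating this over finer and finer partitions of $[s,t]$ proves (1).

For (2), recall that $\W_2^2(P,\pi)\le2\int(|x|^2+|y|^2)\,d|P-\pi|$ by \cite[Theorem 6.15]{Villani}. Fourth moments are bounded on $\Pi(\mu,\nu)$, so the Wasserstein bound follows from \eqref{eq:Hellinger} and (1).

Next let $F=\nabla_xc$. It has linear growth and the marginals are subgaussian. Hence there are $C,\delta>0$ such that $\E_Q[|F|^21_{\{|F|>L\}}]\le Ce^{-\delta L^2}$ for all $Q\in\Pi(\mu,\nu)$ and $L>0$. Split $F$ according to whether $|F|\le L$. For the bounded part, apply Pinsker's inequality to the conditional laws given $X$, followed by the chain rule for entropy. This gives
\[
\int\big|\E_{P_t}[F\,|\,X=x]-\E_\pi[F\,|\,X=x]\big|^2\,\mu(dx)\le6L^2H(P_t\,|\,\pi)+6Ce^{-\delta L^2}.
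\]
Take $L^2=rt/\delta$, and use \eqref{eq:potentials} and (1) with $s=1$. The term with $\nabla_yc$ is handled in the same way. \hfill\qedsymbol

\subsection{Proof of Proposition \ref{pr:sharp}}
By uniqueness, $\pi$ is invariant under $(x,y)\mapsto(Ox,Oy)$ for every orthogonal matrix $O$.

(1) The score of $\pi$ is $u=(Y-\E_\pi[Y\,|\,X])/\epsilon$. Let $\mathsf v=\E_\pi|Y-\E_\pi[Y\,|\,X]|^2$, which is positive and finite. Gaussian integration by parts in $x$ gives
\[
\alpha_U\E_\pi[X\cdot Y]=\E_\pi[u\cdot Y]=\mathsf v/\epsilon.
\]
The score of $\check\pi$ is $-(Y-\E_{\check\pi}[Y\,|\,X])/\epsilon$, so $\Ib_X(\check\pi)=4\mathsf v/\epsilon^2$. The reflection preserves $H(\cdot\,|\,\mu\otimes\nu)$, so
\[
H(\check\pi\,|\,\pi)=\frac{\J(\check\pi)-\J(\pi)}\epsilon=\frac2\epsilon\E_\pi[X\cdot Y]=\frac{2\mathsf v}{\alpha_U\epsilon^2}.
\]
This proves the first identity. The second follows in the same way, since $\check\pi$ is also the law of $(X,-Y)$.

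(2) By It\^o's formula,
\[
\frac d{dt}\E[X_t\otimes Y_t]=\E[\mathrm{Cov}(Y_t\,|\,X_t)]+\E[\mathrm{Cov}(X_t\,|\,Y_t)]-\epsilon(\alpha_U+\alpha_V)\E[X_t\otimes Y_t].
\]
The two covariance matrices are symmetric. Choose $k,l$ such that $g=x^ky^l-x^ly^k$ has $\E_{P_0}g\ne0$. Then $\E_{P_t}g=e^{-\epsilon(\alpha_U+\alpha_V)t}\E_{P_0}g$, whereas $\E_\pi g=0$ by orthogonal invariance. Now \eqref{eq:Hellinger} bounds $H(P_t\,|\,\pi)$ from below by a positive multiple of $e^{-2\epsilon(\alpha_U+\alpha_V)t}$. Theorem \ref{th:main} gives the matching upper bound. \hfill\qedsymbol

\section{The small-noise limit}\label{se:smallnoise}

\begin{proof}[Proof of Theorem \ref{th:maps}]
Take $c(x,y)=|x-y|^2/2$. Let $X,X'$ both have law $\mu$, with $(X',T(X))$ an optimal coupling of $\mu$ and $T_\#\mu$. Let $G$ be a standard Gaussian vector independent of $(X,X')$. Fix a smooth field $A$ of symmetric positive definite matrices which is constant outside a compact set, and put
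\[
Y=T(X)+\sqrt\epsilon\,A(X)G.
\]
Let $\nu$, $P$ and $Q$ be the laws of $Y$, $(X,Y)$ and $(X',Y)$.

Differentiating the Gaussian density of $Y$ given $X=x$, we find that $P$ has score
\[
u=\epsilon^{-1/2}DT(X)^\top A(X)^{-1}G+O(1+|G|^2),
\]
with a remainder that is uniform in $\epsilon$. Since $\nabla_xc-\E_P[\nabla_xc\,|\,X]=-\sqrt\epsilon A(X)G$,
\[
\lim_{\epsilon\to0}\epsilon\,\Ib_X(P)=\int|DT^\top A^{-1}-A|^2\,d\mu.
\]
In particular, $\J(P)<\infty$ by Theorem \ref{th:LSI}.

Given $X$, the variables $X'$ and $Y$ are independent. So $H(Q\,|\,\mu\otimes\nu)\le H(P\,|\,\mu\otimes\nu)$ by data processing, and
\[
\J(P)-\J(\pi)\ge\J(P)-\J(Q)\ge\tfrac12\E|X-Y|^2-\tfrac12\E|X'-Y|^2.
\]
Apply \eqref{eq:onesided} with $\lambda_X\ge2\alpha$ and let $\epsilon\to0$. The left-hand side of \eqref{eq:maps} is then at most
\[
\frac1\alpha\int\Big(\tr(A^{-2}DT\,DT^\top)+\tr(A^2)-2\tr DT\Big)d\mu.
\]
By dominated convergence, this bound extends to all Borel fields $A$ of positive definite matrices with $A$ and $A^{-1}$ bounded. Choose $A^2=(DT\,DT^\top+\eta\Id)^{1/2}$. The integrand is then at most $2\tr(A^2)-2\tr DT$, and $\tr(A^2)\downarrow\|DT\|_*$ as $\eta\downarrow0$.
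\end{proof}

\begin{remark}\label{re:bubble}
For the standard Gaussian measure $\gamma$ we have $\int\tr DT\,d\gamma=\int x\cdot T\,d\gamma$, and \eqref{eq:maps} becomes
\[
\max_{Q\in\Pi(\gamma,T_\#\gamma)}\E_Q[X\cdot Y]\le\int\|DT\|_*\,d\gamma.
\]
Let $y_1,\dots,y_q\in\R^d$ be distinct. Let $(\Omega_i)$ be a partition of $\R^d$ into sets of positive measure and finite Gaussian perimeter, and let $s_{ij}$ be the Gaussian area of the interface between $\Omega_i$ and $\Omega_j$. The Ornstein-Uhlenbeck regularizations of $\sum_iy_i1_{\Omega_i}$ are Lipschitz, and for them the right-hand side above is at most $\sum_{i<j}|y_i-y_j|s_{ij}$. Removing the regularization, we see that this weighted perimeter is at least $\int x\cdot T^*d\gamma$, where $T^*$ is the Brenier map from $\gamma$ to $\sum_i\gamma(\Omega_i)\delta_{y_i}$.

The level sets of $T^*$ are polyhedra whose interfaces are orthogonal to the vectors $y_i-y_j$. By the divergence theorem, their weighted perimeter equals $\int x\cdot T^*d\gamma$. They are therefore minimizers among partitions with the given measures. For equidistant points $y_i$, this is the Gaussian multi-bubble theorem of Milman and Neeman \cite[Theorem 1.1]{MN}. Their uniqueness theorem does not follow from this argument.
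\end{remark}

\appendix

\section{Existence and regularity of minimizers}\label{ap:reg}

We prove Lemma \ref{le:reg}. Besides linear elliptic theory \cite{GT}, we use the following case of V\'azquez's strong maximum principle \cite[Theorem 1]{Vazquez}. Let $\Phi:\R_+\to\R_+$ be continuous and nondecreasing, with $\Phi(0)=0$ and $\int_0^1(s\Phi(s))^{-1/2}ds=\infty$. If $v\ge0$ is $C^2$ on a ball and $\Delta v\le\Phi(v)$, then $v\equiv0$ or $v>0$ on that ball. The function $\Phi(s)=Cs(1+|\log s|)$ satisfies these conditions.

\medskip
\noindent\textbf{Step 1.} We first prove existence. Any $f\in H^1(m;\R^q)$ with $|f|=1$ defines a profile $\rho_i=f_i^2$, and
\[
\cI(\rho)=\int\sum_i|2\nabla f_i-f_iz_i|^2\,dm=\int\Big(4|\nabla f|^2+2\sum_i\nabla\rho_i\cdot\nabla c_i+\av{|z|^2}\Big)dm.
\]
We have $|z_i|^2+|c_i|\le C(1+|x|^2)$, uniformly in $f$. So $\cH$ is bounded, and a minimizing sequence is bounded in $H^1(m)$. A subsequence converges weakly and almost everywhere. By dominated convergence, the masses and $\cH$ converge, and $f_iz_i$ converges in $L^2(m)$. The first expression for $\cI$ is then lower semicontinuous along the subsequence, so the limit is a minimizer.

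\medskip
\noindent\textbf{Step 2.} Let $\rho$ be any minimizer and $f_i=\sqrt{\rho_i}$. We derive an equation for $f$. For bounded, compactly supported $\phi\in H^1(\R^n;\R^q)$, consider the variation $(f+s\phi)/|f+s\phi|$. The derivative of its $i$th mass at $s=0$ is $2\int f_i(\phi_i-(f\cdot\phi)f_i)\,dm$.

As $\phi$ varies, these derivatives fill the hyperplane of vectors with zero sum. Indeed, if $a\in\R^q$ is orthogonal to all of them, then $f_i(a_i-\av a)=0$ a.e.\ for each $i$. The $H^1_{\mathrm{loc}}$ function $\av a$ then takes finitely many values, so it is constant. Since all masses are positive, all the $a_i$ are equal.

The function $s\mapsto s^2\log s^2$ is $C^1$. Hence $\cG$ is $C^1$ along finite-dimensional families of such variations, and the Lagrange multiplier rule applies. Write $\mathcal L=\Delta-\nabla W\cdot\nabla$. The variation of $2\int\sum_i\nabla\rho_i\cdot\nabla c_i\,dm$ is that of $-2\av{\mathcal Lc}$ integrated over the support of $\phi$. We obtain, when tested against bounded $H^1$ functions of compact support,
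\begin{equation}\label{eq:harmonic}
\mathcal Lf_i+|\nabla f|^2f_i=N_i:=f_i\Big(b_i(x,f)-\beta\log f_i+\beta\sum_jf_j^2\log f_j\Big),
\end{equation}
where the $b_i$ are smooth on $\R^n\times\R^q$ and $0\log0=0$. Each $N_i$ is a locally H\"older continuous function of $(x,f)$, and it is smooth where all $f_j>0$.

\medskip
\noindent\textbf{Step 3.} We remove the term $|\nabla f|^2$ by a central projection, as is customary for harmonic maps into a hemisphere. Let $\theta=\sum_if_i\in[1,\sqrt q]$ and $g=f/\theta$, so that $\theta=1/|g|$. For $\zeta\in C_c^\infty(\R^n)$, test the $i$th equation of \eqref{eq:harmonic} with $\theta\zeta$, test the sum of the equations with $f_i\zeta$, and subtract. The result is
\begin{equation}\label{eq:linear}
\dv_m(\theta^2\nabla g_i)=\theta N_i-f_i\sum_jN_j.
\end{equation}
This is a scalar, locally uniformly elliptic equation in divergence form, with a locally bounded right-hand side. By the De Giorgi-Nash theorem \cite[Theorem 8.24]{GT}, $g$ is locally H\"older continuous. Then so are $\theta$ and the right-hand side. Schauder theory \cite[Section 8.11 and Chapter 6]{GT} shows first that $\nabla g$ is locally H\"older continuous, and then that $g\in C^2$. Hence $f=g/|g|\in C^2$.

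\medskip
\noindent\textbf{Step 4.} Let $v=e^{-W/2}f_i$. On any ball, \eqref{eq:harmonic} gives
\[
\Delta v=e^{-W/2}\Big(\mathcal Lf_i+\big(\tfrac14|\nabla W|^2-\tfrac12\Delta W\big)f_i\Big)\le Cv(1+|\log v|),
\]
with $C$ depending on the ball. Since $f_i$ is not identically zero, V\'azquez's principle shows that $f_i>0$ on $\R^n$. The right-hand side of \eqref{eq:linear} is thus a smooth function of $(x,g)$ along the solution. Repeated use of the Schauder estimates gives $f\in C^\infty$. \hfill\qedsymbol

\end{document}
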